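\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\begin{document}
\title{Unions of solutions and the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
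\maketitle

\begin{abstract}
Finiteness theorems are proved for invertible solutions of the Yang-Baxter
equation over any field, with no non-degeneracy, unitarity or semisimplicity
hypothesis. For a solution of dimension $d$, the last Jucys-Murphy element
satisfies an equation of degree at most $d^2$ on every irreducible constituent
of the braid representation on $n$ strands, whatever $n$ is. This bound is
combined with harmonic maps into buildings to show that gluing two given
solutions creates no moduli other than eigenvalues: once the spectrum is fixed,
the unions have only finitely many braid characters. For $r$ given solutions,
the character on $r$ strands determines the whole character up to finitely many
choices. An analogous theorem holds for the reflection equation. In positive
characteristic these results give finite braid group images.
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of finite dimension $d$. In this paper a
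\emph{solution} of the Yang-Baxter equation is a map $R\in\GL(V\otimes V)$ with
$$(R\otimes\id)(\id\otimes R)(R\otimes\id)
=(\id\otimes R)(R\otimes\id)(\id\otimes R).$$
It defines a representation of the braid group $B_n$ on $V^{\otimes n}$ for
every $n$. A list of all solutions is out of reach, and Drinfeld
\cite{Drinfeld} suggested beginning with those that permute a basis of
$V\otimes V$. For these, a basic strategy is to split a solution into smaller
ones and to describe the ways of gluing the pieces. Etingof, Schedler and
Soloviev \cite{ESS} introduced unions for this purpose, and Rump \cite{Rump}
proved that every finite square-free non-degenerate involutive solution with
more than one element is a union. Ced\'o, Jespers and Okni\'nski \cite{CJO}
used braces to analyse how such solutions are built up by retraction.

For linear solutions the gluing data form an algebraic variety, often of large
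dimension. It is natural to ask how much of it is seen by the braid groups;
see \cite{MR} for the relevant notions of equivalence. We call the collection
of the characteristic polynomials of all braids, on all the spaces
$V^{\otimes n}$, the \emph{character} of $R$. By the Brauer-Nesbitt theorem,
it carries the same information as the composition factors of these
representations.

Rigidity results are known under semisimplicity and finiteness assumptions.
Braided fusion categories have no deformations, by Ocneanu rigidity \cite{ENO},
and Godfard \cite{Godfard} deduced from this that their braid representations
carry Hodge structures. Rowell and Wang \cite{RW} conjectured that unitary
solutions of finite order have finite projective braid images; see \cite{GR}
for the present state of this problem. An arbitrary solution has none of the
structure used there. Its braid representations need not be semisimple, they
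can have arbitrarily many constituents, and its partial transposes can be
singular, so that the usual duals and Markov traces are not available.

The aim of this paper is to prove rigidity theorems in this generality. We say
that $R$ is a \emph{union} of solutions $S_1,\dots,S_r$ on $V_1,\dots,V_r$ if
$V=\bigoplus_aV_a$, $R(V_a\otimes V_b)=V_b\otimes V_a$ for all $a,b$, and $R$
restricts to $S_a$ on $V_a\otimes V_a$. Our main result
(Theorem~\ref{unions}) says that, for $r\geq2$, the unions of $S_1,\dots,S_r$
with a given character on $B_r$ have only finitely many characters. In
particular, \emph{the unions of two given solutions, with given eigenvalues,
have only finitely many characters}. It rests on a rigidity theorem for the
reflection equation of an arbitrary solution (Theorem~\ref{reflection}). That
theorem in turn uses a bound which holds for every solution and does not
depend on the number of strands (Theorem~\ref{degree}). In positive
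characteristic we obtain finite braid images (Corollary~\ref{finite}).

We do not prove the stronger statement that all solutions of given dimension
and spectrum have finitely many characters, nor the conjecture of Rowell and
Wang. Section~\ref{problems} identifies the estimate that is missing for the
first of these.

Several of the ideas have a history. Theorem~\ref{degree} is an algebraic
relative of the Pimsner-Popa inequality \cite{PP} and of the index bound $d^2$
of Conti and Lechner \cite{CL} for unitary solutions. That growth can
substitute for duals is the theme of \cite{EP}. The harmonic maps are those of
Gromov and Schoen \cite{GS}. Computing degrees by degenerating curves in
$\Mb_{0,m}$ is familiar from conformal blocks \cite{Fakhruddin}. Finally,
Lemma~\ref{polynomial} was suggested by the constancy of regular functions on
the Ran space, due to Beilinson and Drinfeld \cite{BD}.

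The remaining sections are the following.\\
\begin{tabular}{l}
Section~\ref{definitions}: Solutions, boundaries and braid groups.\\
Section~\ref{bounded}: Jucys-Murphy elements and bounded degree.\\
Section~\ref{forms}: Relations between representations and one-forms.\\
Section~\ref{boundaries}: Solutions of the reflection equation.\\
Section~\ref{sectionunions}: Unions of solutions.\\
Section~\ref{problems}: An open problem.\\
Section~\ref{examples}: Examples.
\end{tabular}

\section{Solutions, boundaries and braid groups}\label{definitions}

Fix a solution $R$ on $V$, over a field $F$.

\begin{definition}
A boundary for $R$ is a non-zero finite-dimensional space $M$ with a map
$K\in\GL(M\otimes V)$ that satisfies the reflection equation $RKRK=KRKR$ on
$M\otimes V\otimes V$. Here $K$ acts on the first two factors and $R$ on the
last two.
\end{definition}

Put $E_n=M\otimes V^{\otimes n}$, and let $R_i$ denote $R$ acting on the copies
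$i$ and $i+1$ of $V$. The maps $K,R_1,\dots,R_{n-1}$ define a representation on
$E_n$ of the affine braid group $\widehat B_n$. This is the Artin group of type
$B$, that is, the braid group of $n$ points in $\C^*$. Let
$A_n\subseteq\End(E_n)$ be the algebra that they generate. The \emph{character}
of the boundary is the collection of the characteristic polynomials of the
elements of all $\widehat B_n$. The trivial boundary $M=F$, $K=\id$ gives the
representations of $B_n$.

The Jucys-Murphy elements are $K_1=K$ and $K_{i+1}=R_iK_iR_i$. We use the
following standard consequences of the braid relations. The map $K_{n+1}$
commutes with $A_n$. The pair $(E_j,K_{j+1})$ is again a boundary. The product
$Z_n=K_1\cdots K_n$ is the image of a central element of $\widehat B_n$, the
Dehn twist about a curve that encloses $0$ and all $n$ points.

\begin{lemma}\label{twists}
Suppose that $F$ has positive characteristic and that $R$ and $K$ have finite
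order. Then all Dehn twists, and all $K_i$, act with finite order on $E_n$.
\end{lemma}
\begin{proof}
Extend $F$ to its algebraic closure. On a composition factor of $E_j$, the map
$Z_j$ is a scalar. Its determinant is a product of determinants of $K$ and of
the $R_i$, so this scalar is a root of unity. In positive characteristic, a
matrix whose eigenvalues are roots of unity has finite order. Hence $Z_j$ has
finite order, and so has $K_j=Z_jZ_{j-1}^{-1}$. The same argument applies to
the full twist of $B_j$. Every Dehn twist is conjugate to some $Z_j$ or to one
of these full twists.
\end{proof}

\section{Jucys-Murphy elements and bounded degree}\label{bounded}

For $1\leq k\leq n$, let $C_{n,k}$ be the subalgebra of $A_n$ generated by
$K_{n-k+1}$ and $R_{n-k+1},\dots,R_{n-1}$. It is the affine braid algebra of
the last $k$ strands. The next lemma replaces the Frobenius reciprocity that
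duals would provide.

\begin{lemma}\label{support}
If $a\in A_n$ and $U=aE_n$, then $\dim(C_{n,k}U)\leq d^{2k}\dim U$.
\end{lemma}
\begin{proof}
Put $j=n-k$, so that $U\subseteq E_j\otimes V^{\otimes k}$. Expanding a basis
of $U$ in a basis of $V^{\otimes k}$, we find a subspace $S\subseteq E_j$ with
$$U\subseteq S\otimes V^{\otimes k}\quad\mbox{and}\quad\dim S\leq d^k\dim U.$$
For $m\geq n$, let $Y_m\subseteq E_m$ be the span of the translates of
$U\otimes V^{\otimes(m-n)}$ under the group generated by
$R_{j+1},\dots,R_{m-1}$. This group does not act on $E_j$. Therefore
$$Y_m\subseteq S\otimes V^{\otimes(m-j)}\quad\mbox{and}\quad
Y_m\otimes V\subseteq Y_{m+1}.$$
So the sequence $d^{-m}\dim Y_m$ is non-decreasing and bounded by
$d^{-j}\dim S$. In particular, the codimension of $Y_m\otimes V$ in $Y_{m+1}$
is $o(d^m)$.

Call $x\in A_n$ \emph{good} if $\{y\in Y_m\mid xy\in Y_m\}$ has codimension
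$o(d^m)$ in $Y_m$. The good elements form a subalgebra, which contains
$R_{j+1},\dots,R_{n-1}$. We show that it also contains $K_{j+1}$.

The space $Y_m$ is a sum of images of elements of $A_m$, and $K_{m+1}$ commutes
with $A_m$. Hence $K_{m+1}(Y_m\otimes V)=Y_m\otimes V$. Write
$K_{m+1}=\beta K_{j+1}\beta'$, where $\beta=R_m\cdots R_{j+1}$ and
$\beta'=R_{j+1}\cdots R_m$. Both $\beta$ and $\beta'$ preserve $Y_{m+1}$, and
$$K_{j+1}\beta'(Y_m\otimes V)=\beta^{-1}(Y_m\otimes V)\subseteq Y_{m+1}.$$
Since $\beta'(Y_m\otimes V)$ has codimension $o(d^m)$ in $Y_{m+1}$, the element
$K_{j+1}$ is good. Thus every element of $C_{n,k}$ is good.

Let $x_1,\dots,x_N$ be a basis of $C_{n,k}$. Then
$(C_{n,k}U)\otimes V^{\otimes(m-n)}\subseteq\sum_ix_iY_m$, and the latter space
has dimension at most $\dim Y_m+o(d^m)$. Dividing by $d^m$ and letting $m$
grow, we get
$$d^{-n}\dim(C_{n,k}U)\leq d^{-j}\dim S\leq d^{k-j}\dim U.$$
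The assertion follows.
\end{proof}

\begin{theorem}\label{degree}
Let $R$ be a solution of dimension $d$ over an algebraically closed field, let
$(M,K)$ be a boundary for $R$, and let $L$ be a composition factor of the
$\widehat B_n$-module $E_n$. Then
$$\dim(C_{n,k}v)\leq d^{2k}\quad\mbox{for all }v\in L
\mbox{ and }1\leq k\leq n.$$
In particular,
\begin{itemize}
\item[(i)] the minimal polynomial of $K_n$ on $L$ has degree at most $d^2$;
\item[(ii)] $\dim L\leq d^{2n}$, whatever the dimension of $M$ is.
\end{itemize}
\end{theorem}
\begin{proof}
Let $v\neq0$. By lifting idempotents, choose a primitive idempotent $e\in A_n$
with $eL=Fv$. Then $eA_ne$ is a local ring, and its radical is the annihilator
of $v$ in $eA_ne$.

Suppose that $x_1v,\dots,x_Nv$ are linearly independent, with
$x_i\in C_{n,k}$. By the density theorem there are $a_i\in A_n$ with
$a_ix_lv=\delta_{il}v$. The matrix $(ea_ix_le)$ over $eA_ne$ is congruent to
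the identity modulo the radical, so it is invertible. It follows that the map
$$(eE_n)^N\longrightarrow C_{n,k}\,eE_n,\qquad
(y_l)\mapsto\sum_lx_ly_l,$$
is injective. Lemma~\ref{support} yields $N\leq d^{2k}$.

For (i), take $k=1$ and a vector $v$ whose annihilator in $F[K_n]$ is that of
$L$. For (ii), take $k=n$.
\end{proof}

With the trivial boundary, (i) is a statement about the representations of
$B_n$ defined by an arbitrary solution.

\section{Relations between representations and one-forms}\label{forms}

In this section $\KK$ is a local field of positive characteristic. We replace
it by finite extensions when needed, always extending the absolute value.

Two ultrametric norms on $\KK^N$ have a common orthogonal basis. The logarithms
of their ratios on this basis form a vector in $\mathbb{R}^N$, which is well
defined up to order. Its Euclidean and supremum lengths define distances $d_2$
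and $d_\infty$. With $d_2$, the norms form the extended Bruhat-Tits building
$\mathcal{N}$ of $\GL_N(\KK)$, which is a complete CAT(0) space.

An \emph{$N$-valued one-form} on a complex manifold assigns to each point an
unordered $N$-tuple $\lambda_1,\dots,\lambda_N$ of cotangent vectors, called
its branches, such that the power sums $s_k=\sum_i\lambda_i^k$ are holomorphic
symmetric differentials. We need the following known result; see
\cite[Sections~6 and~7]{GS}, \cite{Katzarkov} and
\cite[Section~3]{Eyssidieux}, and also \cite{DY} for its use in positive
characteristic.

\begin{theorem}\label{harmonic}
Let $X$ be a smooth complex projective variety and let
$\rho\colon\pi_1(X)\to\GL_N(\KK)$ be a representation. There is an $N$-valued
one-form on $X$, depending only on the semisimplification of $\rho$, with the
following properties.
\begin{itemize}
\item[(i)] Its branches become global holomorphic one-forms on a generically
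finite smooth projective cover of $X$.
\item[(ii)] It is compatible with direct sums, with finite extensions of $\KK$
and with pull-back under morphisms of smooth projective varieties.
\item[(iii)] It vanishes if and only if the semisimplification of $\rho$ is
bounded.
\item[(iv)] If $X$ is a curve and
$\omega=\sqrt{-1}\sum_i\lambda_i\wedge\overline{\lambda_i}$, then $\int_X\omega$
is a universal constant times the infimum of the energies of the
$\rho$-equivariant maps from the universal cover of $X$ to $\mathcal{N}$.
\end{itemize}
\end{theorem}

For semisimple $\rho$ one takes an equivariant pluriharmonic map $u$ to
$\mathcal{N}$. Near a general point it takes values in an apartment, with
coordinates $u_1,\dots,u_N$, and $\lambda_i=\partial u_i$.

The form $\omega$ is continuous, and by (i) it is closed as a current. Hence
its integral over a curve in $X$ depends only on the homology class of the
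curve.

\medskip
Now let $R$ and $K$ be defined over $\KK$ and of finite order. The pure
subgroup of $\widehat B_n$ is the direct product of its centre and
$\pi_1(\M_{0,n+2})$. The marked points are $0$, $\infty$ and $n$ further
points, which we call strands. Let $\rho$ be a subquotient of $E_n$ for this
pure subgroup. By Lemma~\ref{twists}, some integer $h$ is a multiple of the
orders of all Dehn twists.

Let $X\to\Mb_{0,n+2}$ be the normalization in the field obtained by adjoining
$h$-th roots of all cross-ratios. Near any point, the boundary divisors have
cross-ratios as local equations, and every cross-ratio is a monomial in these
times a unit. Thus $X$ is smooth, and locally it is obtained by extracting
$h$-th roots of the equations of the boundary divisors. Therefore $\rho$
extends to a local system on $X$, and Theorem~\ref{harmonic} applies. The
resulting one-form descends to $\M_{0,n+2}$. By (ii), it does not change if
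$\rho$ is multiplied by a commuting representation with finite image. In
particular it does not depend on $h$ or on the chosen product decomposition.
For $\rho=E_n$ it is invariant under permutations of the strands.

We record two consequences of the construction.
\begin{itemize}
\item[(A)] Consider a family of stable curves in which only one component
varies. Along it, the one-form of $\rho$ is the one-form of the restriction of
$\rho$ to the braids supported on that component.
\item[(B)] For a curve $C\subseteq\Mb_{0,n+2}$, the number
$\En_\rho(C)=\int_C\omega$ is non-negative, is additive over the composition
factors of $\rho$, and depends only on the homology class of $C$.
\end{itemize}
For (A), note that the monodromy along the family differs from that of the
restriction only by Dehn twists about the nodes, which commute with it and have
finite order. For (B), pull $C$ back to $X$ and divide by the degree.

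For $j\geq0$, consider the two-strand representation of the boundary
$(E_j,K_{j+1})$. It acts on $E_{j+2}$ and gives a one-form on $\M_{0,4}$. Write
its branches at a point $y$ as $\lambda_{j,i}(y)\,dy$, and put
$$e_j=\frac{\En_{E_{j+2}}(\Mb_{0,4})}{\dim E_{j+2}},\qquad
m_k(j,y)=\frac{1}{\dim E_{j+2}}\sum_i\lambda_{j,i}(y)^k.$$

\begin{lemma}\label{fibre}
Let $n\geq2$ and let $\Phi$ be a fibre of the map
$\Mb_{0,n+2}\to\Mb_{0,n+1}$ that forgets a strand. Then
$$\En_{E_n}(\Phi)=(e_0+\dots+e_{n-2})\dim E_n.$$
If all $e_j$ vanish, then all eigenvalues of $\widehat B_n$ on $E_n$ have
absolute value $1$.
\end{lemma}
\begin{proof}
By (B), we may take the fibre over a chain of $n-1$ rational components, with
$0$ and $\infty$ on the end components and one strand on each component. When
the forgotten strand moves on the component number $j+1$, the supported braids
are, up to conjugation, those generated by $K_{j+1}$ and $R_{j+1}^2$. For them,
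$E_n$ is a direct sum of copies of $E_{j+2}$. The formula now follows from (A).

If all $e_j$ vanish, then the one-form vanishes on all these fibres, for every
choice of the forgotten strand. Their tangent lines span the tangent spaces of
$\M_{0,n+2}$, so the one-form is zero. By Theorem~\ref{harmonic}(iii), the
assertion holds for a subgroup of finite index in $\widehat B_n$. Hence it
holds for $\widehat B_n$.
\end{proof}

\begin{lemma}\label{polynomial}
For fixed $k\geq1$ and $y\in\M_{0,4}$, the function $j\mapsto m_k(j,y)$ is a
polynomial on the non-negative integers.
\end{lemma}
\begin{proof}
Represent the marked points by distinct complex numbers
$w_0,w_1,\dots,w_n,w_\infty$. The vector field
$\xi=\sum_iw_i^3\,\partial/\partial w_i$, summed over all $n+2$ points,
determines a tangent vector to $\M_{0,n+2}$. Let $P_n(w)$ be the value on this
vector of the power sum $s_k$ for $E_n$, divided by $\dim E_n$. This is a
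regular function on the configuration space. It is symmetric in
$w_1,\dots,w_n$ and homogeneous of degree $2k$.

We claim that $P_n$ is a polynomial. Let $w(s)$ be a holomorphic arc in
$\C^{n+2}$ whose coordinates are distinct for $s\neq0$, and let $\varphi_t$ be
the local flow of $z^3\,\partial/\partial z$. Each difference
$\varphi_t(w_i(s))-\varphi_t(w_l(s))$ is a power of $s$ times a holomorphic unit
in $(s,t)$. The same is then true of every cross-ratio. So, after replacing $s$
by $s^h$, the map $(s,t)\mapsto[\varphi_t(w(s))]$ lifts to a holomorphic map
from a bidisc to $X$. The pull-back of $s_k$ is holomorphic, and evaluating it
on $\partial/\partial t$ at $t=0$ shows that $P_n(w(s))$ has a finite limit.
Thus $P_n$ has no poles on the diagonals, and the claim follows.

This argument also computes the limit. On a cluster of colliding points,
$\varphi_t$ acts to first order by an affine map. Hence, for $s=0$, the only
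component of the stable curve that varies with $t$ is the one marked by the
distinct coordinates of $w(0)$. By (A), the value $P_n(w(0))$ is computed from
the braids supported on that component. In particular, for $n\geq3$,
$$P_n(w_0,w_1,\dots,w_{n-1},w_\infty,w_\infty)
=P_{n-1}(w_0,w_1,\dots,w_{n-1},w_\infty).$$
Put $w_\infty=0$. The $P_n$ are then symmetric polynomials in $w_1,\dots,w_n$,
of bounded degree, compatible with setting the last variable equal to zero.
Therefore there is a single polynomial $Q$ such that
$$P_n=Q(w_0,p_1,\dots,p_{2k})\quad\mbox{for all }n\geq2,\qquad
\mbox{where }p_l=\sum_{i=1}^nw_i^l.$$

Choose distinct numbers $w_0,a,b,0$ that represent $y$. Evaluate $P_{j+2}$ at
$w_1=\dots=w_j=w_0$, $w_{j+1}=a$, $w_{j+2}=b$. Here $p_l=jw_0^l+a^l+b^l$, so
the result is a polynomial in $j$. By (A), it equals $c^km_k(j,y)$, where $c$
is the derivative of $y$ along $\xi$. Finally $c\neq0$, because $z^3$ cannot
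agree at four points with a polynomial of degree at most $2$, that is, with an
infinitesimal M\"obius transformation.
\end{proof}

We also need an upper bound for the energy. Say that $g$ \emph{moves} a norm
$\nu$ by at most $\kappa$ if $d_\infty(\nu,g\nu)\leq\kappa$.

\begin{lemma}\label{energy}
Let $\rho$ be an $N$-dimensional representation of $\pi_1(\M_{0,4})$ in which
the three standard loops $g_0,g_1,g_\infty$ have finite order. Suppose that
each $g_i$ moves a norm $\nu$ by at most $\kappa$ and has a minimal polynomial
of degree at most $D$. Then
$$\En_\rho(\Mb_{0,4})\leq C_0N(D\kappa)^2,$$
for an absolute constant $C_0$.
\end{lemma}
\begin{proof}
The minimal polynomial of $g_i$ has integral coefficients, and its constant term
is a unit. Hence the norm $\nu_i=\max_{0\leq l<D}\nu\circ g_i^l$ is fixed by
$g_i$. Moreover $d_\infty(\nu,\nu_i)\leq D\kappa$, so that
$d_2(\nu,\nu_i)\leq\sqrt N D\kappa$.

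Fix disjoint discs around the three punctures and a triangulation of their
complement. Send the standard lift of the $i$-th disc to $\nu_i$ and one lift
of each remaining vertex to $\nu$. Extend equivariantly, by geodesics on the
edges and by geodesic coning on the triangles. Since $\mathcal{N}$ is CAT(0),
this map is Lipschitz, with constant $O(\sqrt N D\kappa)$. It is constant near
the punctures, so it extends to the cover $X$. Now apply
Theorem~\ref{harmonic}(iv).
\end{proof}

\section{Solutions of the reflection equation}\label{boundaries}

\begin{proposition}\label{local}
Let $\KK$ be a local field of positive characteristic. Let $R$ be a solution
with entries in a finite subfield of $\KK$, and let $(M,K)$ be a boundary over
$\KK$ with $K$ of finite order. Then $e_j=0$ for all $j$. Consequently, all
eigenvalues of $\widehat B_n$ on $E_n$ have absolute value $1$.
\end{proposition}
\begin{proof}
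Choose a basis of $M$, and let $\nu$ be the maximum norm on $E_n$ for the
product basis. Every $R_i$ fixes $\nu$. The map $K$ moves $\nu$ by at most some
$\kappa$ that does not depend on $n$. Each $K_i$ is a product of one $K$ and of
some $R_l$, so it also moves $\nu$ by at most $\kappa$. These statements remain
true for the norms induced on subquotients. Below, composition factors are
taken over a finite extension of $\KK$ over which they are absolutely
irreducible. All constants may depend on $R$ and $K$, but not on $n$ or $j$.

\emph{The series $\sum_je_j$ converges.} Let $n\geq3$. We compute
$\En_{E_n}(\Phi)$ a second time, for the fibre over a curve with two
components. One component carries $0$ and $\infty$, and the other carries the
$n-1$ remaining strands. When the forgotten strand moves on the second
component, only the $R_i$ are involved. They generate a finite group, so the
contribution is zero.

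When it moves on the first component, we get a representation of
$\pi_1(\M_{0,4})$ whose standard loops act by
$$K,\qquad T=R_1\cdots R_{n-1}R_{n-1}\cdots R_1,\qquad(TK)^{-1}.$$
Let $L$ be a composition factor of $E_n$ for $\widehat B_n$. The map $T$ fixes
the induced norm. The minimal polynomial of $K$ on $L$ has degree at most
$\dim E_1$. The map $TK$ is conjugate to $K_n$ by $R_1\cdots R_{n-1}$. By
Theorem~\ref{degree}(i), its minimal polynomial on $L$ therefore has degree at
most $d^2$. The proof of Lemma~\ref{energy} applies, with $\nu$ itself as the
norm fixed by $T$. It bounds the contribution of $L$ by a constant times
$\dim L$. Summing over $L$ and using Lemma~\ref{fibre}, we find that
$e_0+\dots+e_{n-2}$ is bounded independently of $n$. In particular $e_j\to0$.

\emph{The branches are bounded.} Fix $y\in\M_{0,4}$. Let $L$ be a composition
factor of the two-strand representation of the boundary $(E_j,K_{j+1})$. By
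Theorem~\ref{degree}(ii), $\dim L\leq d^4$. The standard loops act by
$K_{j+1}$, by $R_{j+1}^2$ and by a conjugate of $K_{j+2}^{-1}$ under $R_{j+1}$.
So Lemma~\ref{energy} bounds $\En_L(\Mb_{0,4})$ by a constant.

The sum of the squared moduli of the branches is subharmonic in $y$. By the
mean value inequality on a disc around $y$, it is at most a constant, depending
on $y$, times the energy. Applying this to each $L$, and then to the whole of
$E_{j+2}$, we obtain
$$|\lambda_{j,i}(y)|\leq C\quad\mbox{and}\quad
\frac1{\dim E_{j+2}}\sum_i|\lambda_{j,i}(y)|^2\leq Ce_j.$$

These two inequalities show that $m_k(j,y)\to0$ as $j\to\infty$, for every
$k\geq1$. By Lemma~\ref{polynomial}, $m_k(j,y)=0$ for all $j$ and $k$. Hence
all $\lambda_{j,i}(y)$ vanish. Since $y$ is arbitrary, $e_j=0$. The last
assertion follows from Lemma~\ref{fibre}.
\end{proof}

\begin{theorem}\label{reflection}
Let $R$ be a solution over an algebraically closed field $F$ of any
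characteristic. Fix a finite-dimensional space $M$ and a polynomial
$\chi\in F[t]$ with $\chi(0)\neq0$. Let $\mathcal{X}$ be the variety of
boundaries $(M,K)$ for which $K$ has characteristic polynomial $\chi$. Then the
character is constant on every connected component of $\mathcal{X}$. In
particular, these boundaries have only finitely many characters.
\end{theorem}
\begin{proof}
Let $f$ be a coefficient of the characteristic polynomial of an element of
$\widehat B_n$, viewed as a regular function on $\mathcal{X}$. Suppose that $f$
is not constant on some irreducible component. Then
$f\colon\mathcal{X}\to\mathbb{A}^1$ is dominant.

Both $\mathcal{X}$ and $f$ are defined over the finitely generated subring $B$
of $F$ generated by the entries of $R^{\pm1}$, the coefficients of $\chi$ and
$\chi(0)^{-1}$. By Chevalley's theorem, $f$ remains dominant on the fibre over
some closed point of $\operatorname{Spec}B$. The residue field $\mathbb{F}_q$ of
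this point is finite. So this fibre has a point, over a finite extension of
$\mathbb{F}_q(t)$, at which $f=t^{-1}$.

Complete this extension at a place above $t=0$. We obtain a solution with
entries in $\mathbb{F}_q$ and a boundary over a local field, with $|f|>1$. The
eigenvalues of $K$ are non-zero and algebraic over $\mathbb{F}_q$, so $K$ has
finite order. This contradicts Proposition~\ref{local}.
\end{proof}

\section{Unions of solutions}\label{sectionunions}

We now let the solution itself vary, keeping only its diagonal blocks fixed.

\begin{proposition}\label{localunions}
Let $\KK$ be a local field of positive characteristic and let $r\geq2$. Let $R$
be a union, over $\KK$, of solutions $S_1,\dots,S_r$ with entries in a finite
subfield. If the image of $B_r$ is finite, then all eigenvalues of $B_n$ on
$V^{\otimes n}$ have absolute value $1$, for every $n$.
\end{proposition}
\begin{proof}
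The map $R$ has finite order, so Section~\ref{forms} applies to the trivial
boundary. For a word $u=u_1\cdots u_j$ in the letters $1,\dots,r$, put
$V_u=V_{u_1}\otimes\dots\otimes V_{u_j}$. Pure braids preserve these spaces. For
letters $a,b$, the maps $K_{j+1}$ and $R_{j+1}^2$ act on $V_{uab}$. Let
$e(u;a,b)$ be the energy on $\Mb_{0,4}$ of this representation, divided by
$\dim V_{uab}$. Conjugation by braids shows that $e(u;a,b)$ is symmetric in $a$
and $b$, and does not depend on the order of the letters of $u$. The number
$e_j$ is a weighted average of the $e(u;a,b)$ with $u$ of length $j$. By
Lemma~\ref{fibre}, it is enough to prove that all of them vanish.

The space $V_u$, with the restriction of $K_{j+1}$ to $V_u\otimes V_a$, is a
boundary for $S_a$. This restriction has finite order by Lemma~\ref{twists}.
Hence Proposition~\ref{local} gives
\begin{equation}\label{equal}
e(u;a,a)=0\quad\mbox{for all }u\mbox{ and }a.
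\end{equation}

Next, consider the pure braid representation on $V_{ubca}$, and forget the last
strand. As in Lemma~\ref{fibre}, compute the energy of a fibre over a chain of
components. First put the other strands in the order $u,b,c$, and then in the
order $u,c,b$. The components that carry the letters of $u$ contribute equally
in the two cases. Therefore
$$e(u;a,b)+e(ub;a,c)=e(u;a,c)+e(uc;a,b).$$
Define commuting difference operators by $(D_c\phi)(u)=\phi(uc)-\phi(u)$. The
last identity reads
$$D_c\,e(\cdot\,;a,b)=D_b\,e(\cdot\,;a,c).$$
It follows that the function $D_{c_1}\cdots D_{c_s}\,e(\cdot\,;a,b)$ is
symmetric in all $s+2$ letters $a,b,c_1,\dots,c_s$.

If two of these letters coincide, this function is zero by (\ref{equal}).
Otherwise $s+2\leq r$. Its value at the empty word is then a combination of
numbers $e(u;a,b)$ that involve at most $r$ strands, and these vanish because
$B_r$ has finite image. So all iterated differences of $e(\cdot\,;a,b)$ vanish
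at the empty word. By Newton's interpolation formula, $e(u;a,b)=0$ for all $u$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{unions}
Let $r\geq2$, and let $S_1,\dots,S_r$ be solutions over an algebraically closed
field $F$ of any characteristic. Let $\mathcal{X}$ be the variety of their
unions that have a prescribed character on $B_r$. Then the character, on all
the groups $B_n$, is constant on every connected component of $\mathcal{X}$.

In particular, the unions of two given solutions whose eigenvalues lie in a
given finite set have only finitely many characters.
\end{theorem}
\begin{proof}
We may assume that $\mathcal{X}$ contains a solution $R_0$. Let $B\subseteq F$
be the ring generated by the entries of $R_0^{\pm1}$. The condition that every
element of $B_r$ has the same characteristic polynomial as for $R_0$ defines a
scheme of finite type over $B$, because $B$ is Noetherian.

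Suppose that a coefficient $f$ of the characteristic polynomial of some braid
is not constant on an irreducible component of $\mathcal{X}$. As in the proof of
Theorem~\ref{reflection}, we obtain a union $R$ over a local field of positive
characteristic with $|f|>1$. Its diagonal blocks, and the characteristic
polynomials of the elements of $B_r$, are defined over a finite field. So every
element of the image of $B_r$ has finite order. A finitely generated periodic
linear group is finite, by Schur's theorem, which holds over every field
\cite{Wehrfritz}. Hence $B_r$ has finite image, and
Proposition~\ref{localunions} gives a contradiction.

For the last assertion, note that the character on $B_2$ is determined by the
characteristic polynomial of $R$.
\end{proof}

\begin{corollary}\label{finite}
Let $F$ be any field of positive characteristic.
\begin{itemize}
\item[(i)] If $R$ has entries in a finite subfield and $(M,K)$ is a boundary
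over $F$ with $K$ of finite order, then every $\widehat B_n$ has finite image.
\item[(ii)] Let $R$ be a union over $F$ of $r\geq2$ solutions with entries in a
finite subfield. If $B_r$ has finite image, then so has every $B_n$. For $r=2$,
it suffices that $R$ have finite order.
\end{itemize}
\end{corollary}
\begin{proof}
In both cases the relevant variety $\mathcal{X}$ is defined over
$\overline{\mathbb{F}}_p$, so each of its components has a point over
$\overline{\mathbb{F}}_p$. By Theorems~\ref{reflection} and~\ref{unions}, the
eigenvalues of all braids lie in $\overline{\mathbb{F}}_p$. Thus the images are
periodic, and they are finite by Schur's theorem.
\end{proof}

A bijective set-theoretic solution on a finite set is defined over the prime
field. So Theorem~\ref{unions} and Corollary~\ref{finite} apply, with arbitrary
linear gluing maps, to the solutions associated to finite braces in \cite{CJO}.
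They apply equally to degenerate set-theoretic solutions.

\section{An open problem}\label{problems}

The results above suggest that the diagonal blocks need not be fixed at all.

\begin{question}\label{question}
Does every solution of finite order over a field of positive characteristic have
finite braid group images?
\end{question}

By the specialization argument of Theorem~\ref{reflection}, a positive answer
would show that, in any characteristic, the solutions of given dimension and
spectrum have finitely many characters. The question reduces to a growth
estimate for representations of dimension at most $d^4$.

\begin{proposition}
Let $R$ be a solution of finite order over a local field of positive
characteristic, with the trivial boundary. Suppose that
$\max_i|\lambda_{j,i}(y)|=O(j^\varepsilon)$ for all $y\in\M_{0,4}$ and all
$\varepsilon>0$. Then all eigenvalues of all braids have absolute value $1$.
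\end{proposition}
\begin{proof}
By Lemma~\ref{polynomial} and the hypothesis, $m_k(j,y)$ does not depend on
$j$. For $j=0$ it vanishes, because $K=\id$ and $R^2$ generate a finite group.
Hence all $e_j$ vanish, and Lemma~\ref{fibre} applies.
\end{proof}

We have not established this estimate. When $R$ does not fix a norm,
Theorem~\ref{degree} and Lemma~\ref{energy} give only the bound $O(j)$.

\section{Examples}\label{examples}

\begin{example} The flip.\\
{\rm Let $R(x\otimes y)=y\otimes x$ and $M=F$. Every $K\in\GL(V)$ is a
boundary. The eigenvalues of $K$ are visible in the character, so they have to
be fixed in Theorem~\ref{reflection}. Suppose that $K$ has $d$ distinct
eigenvalues. The irreducible summands of $E_n$ are then spanned by the
permutations of a single word in an eigenbasis, and their dimensions are
multinomial coefficients. The largest of these is at least $d^n/(n+1)^d$. Thus
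the bound in Theorem~\ref{degree}(ii) has to be exponential in $n$.}
\end{example}

\begin{example} A family of unions.\\
{\rm Let $S_1$ and $S_2$ be the flips of $V_1$ and $V_2$. Choose
$f\in\GL(V_1)$ and $g\in\GL(V_2)$, and put
$$R(x\otimes y)=g(y)\otimes f(x),\qquad R(y\otimes x)=x\otimes y,$$
for $x\in V_1$ and $y\in V_2$. This is a union of $S_1$ and $S_2$. Its square
acts on $V_1\otimes V_2$ by $f\otimes g$. As $f$ and $g$ vary, infinitely many
characters occur. By Theorem~\ref{unions}, this can happen only because the
spectrum varies.}
\end{example}

\begin{example} Characteristic zero.\\
{\rm Let $R$ be the standard Temperley-Lieb solution on $\C^2$, with
eigenvalues $-1$ and a primitive fifth root of unity. It has finite order, but
its braid images are infinite on three or more strands \cite{Jones}. With the
trivial boundary, this shows that Theorem~\ref{reflection} does not lead to
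finite images over $\C$. For the same reason, the conjecture of Rowell and Wang
needs unitarity, whereas Question~\ref{question} has no such hypothesis.}
\end{example}

\end{document}
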